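# Exact IR-Improved Drell-Yan Kernels at Any Order: Positivity and Its Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the taming of +-functions in Drell-Yan production from NLO to any order and to all partonic channels, and we determine the sign of the resulting kernels. One term beyond the nominal accuracy makes every kernel strictly positive. Without it, the least error of a non-negative kernel at NLO and NNLO is of exact order $\alpha_s\exp(-{\rm const}/\sqrt{\alpha_s})$, with an explicit exponent. We also find the sharp separation of scales that positivity of the annihilation channel requires. The results hold for small $\alpha_s$. Through NNLO they rest on published exact inputs, and beyond NNLO they assume the standard threshold power counting.

## 1. Introduction

Does exponentiation put a ceiling on the precision of a calculation? Ward and Mukhopadhyay [1] trace this question to the preparations for LEP, where the Yennie-Frautschi-Suura (YFS) rearrangement [2] was used in QED, and they reopen it for QCD. Their analytic result is an IR-improved NLO Drell-Yan formula for one flavour, in which an integrable radiator replaces the +-functions. It is meant as a baseline for Monte Carlo predictions at the 1% level, and its NNLO extension is left open. A baseline that is to be read as a distribution of events should be non-negative, and its distance from the standard prediction should be controlled. Neither property is proved there.

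Several ingredients are known. That evolution turns soft singularities into an integrable power goes back to Gribov and Lipatov [3]. Becher, Neubert and Xu [4] gave the all-order form of this power in the annihilation channel, at leading power in $1-z$. Large-$z$ solutions with parton mixing appear in Ref. [5] for QCD and in Refs. [6,7] for QED. Vogt [8] found that the double logarithms of the off-diagonal splitting functions sum to an oscillating Bernoulli series, which was rederived in Ref. [9] and applied to Drell-Yan in Ref. [10]. Positivity has been studied for parton densities and scheme changes [11,12], and achieved in NLO matching [13]. To our knowledge, none of these works determines the sign of the complete kernel that maps input densities to the cross section.

We do so here. Theorem 1 gives that kernel near threshold in every channel, uniformly in the coupling. Theorem 2 makes it strictly positive. Theorem 3 finds the size of its negative part in the unmodified $\overline{\rm MS}$ scheme. Theorem 4 finds how far below $Q$ the input scale must lie.

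Section 2 recalls the factorized formula and states our inputs. Section 3 shows why the input scale cannot be $Q$. Section 4 treats quark-gluon mixing, and Section 5 tames the +-functions. Section 6 takes up the attainable precision and ends the discussion.

## 2. Review of the Factorized Drell-Yan Formula and Its Threshold Structure

We treat photon exchange with a fixed number $n_f$ of massless flavours. The labels $q,q'$ run over all $2n_f$ quarks and antiquarks. Put $z=e^{-u}$ and $\tau=Q^2/s=e^{-U}$. In terms of the parton densities at a scale $\mu_0\le Q$,

$$
\frac{d\sigma}{dQ^2}=\frac{4\pi\alpha^2}{9sQ^2}\sum_{i,j}\int_0^U du\,K_{ij}(u)\,\mathcal L_{ij}(\tau e^u),\qquad
\mathcal L_{ij}(\zeta)=\int_\zeta^1\frac{dx_1}{x_1}f_i(x_1,\mu_0)f_j(\zeta/x_1,\mu_0).
\tag{1}
$$

The kernel is defined by its moments $\hat K(N)=\int_0^\infty e^{-Nu}K(u)\,du$:

$$
\hat K_{ij}=\sum_{i',j'}\Delta_{i'j'}E_{i'i}E_{j'j},\qquad
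\Delta=\sum_{n=0}^k a^n\Delta^{(n)},\qquad a=\frac{\alpha_s(Q^2)}{2\pi}.
\tag{2}
$$

Here $\Delta$ is the N$^k$LO coefficient function at $\mu_F=\mu_R=Q$. The matrix $E=E(T)$ is the exact solution of

$$
\frac{dE}{dt}=P(t)E,\qquad P(t)=\sum_{n=0}^m a(t)^nP^{(n)},\qquad E(0)=1,
$$

where $dt=a(\mu)\,d\ln\mu^2$ runs from $t=0$ at $\mu_0$ to $t=T$ at $Q$. Thus (1) is the standard prediction with N$^m$LO evolution, with nothing dropped. The coupling starts at $a_0=a(\mu_0)$ and obeys $da/dt=-\frac12\beta_0a\,(1+O(a))$, with $\beta_0=11-\frac23n_f>0$.

Let $\lambda=\ln N$ and $\kappa=2(C_A-C_F)$. The letter $p$ denotes a fixed integer that may change from line to line.

**Input (H).** For some $\theta\in(\pi/2,\pi)$ and large $R$, all moments are holomorphic on $\Omega_R=\{|\arg(N-R)|\le\theta\}$. Uniformly there,

$$
\begin{aligned}
P^{(n)}_{ii}&=-A_i^{(n)}\lambda+B_i^{(n)}+O(\lambda^p/N),\\
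P^{(n)}_{qg}&=\frac1{2N}\left[g_n(\kappa\lambda^2)^n+O(\lambda^{2n-1})\right],\qquad
P^{(n)}_{gq}=\frac{C_F}{N}\left[\bar g_n(\kappa\lambda^2)^n+O(\lambda^{2n-1})\right],\\
P^{(n)}_{qq'}&=\frac{C_F}{2\kappa\lambda N^2}\left[f_n(\kappa\lambda^2)^n+O(\lambda^{2n-1})\right]\qquad(q\ne q'),
\end{aligned}
\tag{3}
$$

and

$$
\begin{aligned}
\Delta^{(n)}_{q\bar q}&=e_q^2\left[h_n(\lambda)+O(\lambda^p/N)\right],\qquad
\Delta^{(n)}_{qg},\ \Delta^{(n)}_{gq}=O(\lambda^{2n-1}/N),\\
\Delta^{(n)}_{ij}&=O(\lambda^{2n-2}/N^2)\quad\text{in all other channels.}
\end{aligned}
\tag{4}
$$

The $h_n$ are real polynomials with leading term $(4C_F\lambda^2)^n/n!$. The lowest orders are the usual ones. In particular $A_q^{(0)}=2C_F$, $A_g^{(0)}=2C_A$, $B_q^{(0)}=C_F(\frac32-2C_E)$ with $C_E$ Euler's constant, $g_0=\bar g_0=1$ and $f_0=0$.

For $k,m\le2$, (H) is a property of the exact results [14,15,16]. These are harmonic polylogarithms with rational coefficients. They are analytic for ${\rm Re}\,u>0$ and have power-logarithmic expansions at $u=0$, so rotating the ray of integration extends their large-$N$ expansions to $\Omega_R$. At higher orders (H) is the standard threshold power counting [8,17], and we assume it.

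We collect the double logarithms in the polynomials

$$
G(x)=\sum_{n\le m}g_nx^n,\qquad \bar G(x)=\sum_{n\le m}\bar g_nx^n,\qquad f(x)=\sum_{n\le m}f_nx^n,\qquad F=G\bar G+f,
$$

and we write $S_k(y)=\sum_{n\le k}y^n/n!$. In the $\overline{\rm MS}$ scheme [8,9,14,15],

$$
g_n=(-1)^n\bar g_n=\frac{\mathfrak b_n}{(n!)^2},\qquad f_1=0,\qquad f_2=\frac16,
\tag{5}
$$

where $\mathfrak b_n$ are the Bernoulli numbers, with $\mathfrak b_1=-\frac12$. The value of $f_2$ corresponds to the term $-\frac{160}{27}n_f(1-z)\ln^3(1-z)$ in the three-loop pure-singlet function [15], expanded in $\alpha_s/4\pi$. The three-loop non-singlet functions have at most two powers of $\ln(1-z)$ and do not contribute to it.

Let $A_i(t)=\sum_n a(t)^nA_i^{(n)}$, define $B_i(t)$ likewise, and put

$$
\gamma=\int_0^TA_q\,dt=\frac{4C_F}{\beta_0}\ln\frac{a_0}{a}+O(a_0),\qquad b=\int_0^TB_q\,dt .
$$

The exponent $\gamma_q=4C_F/\beta_0$ of Ref. [1] is therefore the case $a_0\simeq e\,a$.

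Except in Section 3 and Theorem 4, we fix $T>0$ and take $a_0$ small. Positive constants $c,C$, and those implied by $O(\cdot)$, may depend on $k,m,n_f,T,U$. They never depend on $a_0$, $N$ or $u$.

## 3. Moment Analysis of Drell-Yan at NLO

Suppose first that $\mu_0=Q$, so that $K=\Delta$. For $z<1$,

$$
\Delta^{(1)}_{q\bar q}=e_q^2C_F\frac{1+z^2}{1-z}\left[4\ln(1-z)-2\ln z\right].
$$

The endpoint terms cancel in a difference of moments. At NLO,

$$
\hat K_{q\bar q}(3)-\hat K_{q\bar q}(2)=-a\int_0^1z(1-z)\Delta^{(1)}_{q\bar q}\,dz=\frac{107}{24}\,C_F\,a\,e_q^2 .
$$

This is $0.11\,e_q^2$ for $\alpha_s=0.118$. The moments of a non-negative measure on $0\le z\le1$ cannot increase with $N$. Any non-negative kernel therefore misses one of these two moments by more than 5% of the Born term, however it is constructed. Some evolution has to be included in the kernel.

## 4. Interplay of Exponentiation and Quark-Gluon Mixing

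We use the abbreviations

$$
x=\kappa a_0\lambda^2,\quad x_t=\kappa a(t)\lambda^2,\quad y=4C_Fa\lambda^2,\quad X=1+a_0|\lambda|^2,\quad \varepsilon=a_0+|\lambda|^{-1}.
\tag{6}
$$

**Lemma 1.** Write $E=e^bN^{-\gamma}\tilde E$. For large $R$ there is $\delta>0$ such that, on $\Omega_R$,

$$
\begin{aligned}
\tilde E_{qq}&=1+O(\lambda^p/N),\qquad \tilde E_{gg}=O(|N|^{-\delta}),\qquad \tilde E_{gq}=O\!\left(X^m/\lambda N\right),\\
\tilde E_{qg}&=\frac1{2\kappa\lambda N}\left[G(x)+O(\varepsilon X^m)\right],\\
\tilde E_{qq'}&=\frac{C_F}{2\kappa\lambda N^2}\left[\int_0^TF(x_t)\,dt+O(\varepsilon X^{2m})\right]\qquad(q\neq q').
\end{aligned}
$$

*Proof.* Let $D_i=-A_i\lambda+B_i$ and $W=P-{\rm diag}(D_i)$. Then

$$
\frac{d\tilde E}{dt}=(-\omega\,\Pi_g+W)\tilde E,\qquad \omega=D_q-D_g=\kappa\lambda\,(1+O(\varepsilon)),
$$

where $\Pi_g$ projects on the gluon. For large $R$ and small $a_0$ we have ${\rm Re}\,\omega\ge c|\lambda|$.

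Expand in the Dyson series in $W$. Between insertions a quark propagates with the factor 1. A gluon propagates with the factor $\exp(-\int\omega)$, whose modulus over a time $t$ is at most $e^{-c|\lambda|t}$. Each insertion is $O(\lambda^p/N)$, and a direct change of quark species is $O(\lambda^p/N^2)$. Since $W$ is bounded on $\Omega_R$, the terms with at least $n$ insertions sum to $O(\lambda^p/N^n)$. This gives the estimates for $\tilde E_{qq}$ and $\tilde E_{gg}$. The estimate for $\tilde E_{gq}$ follows from $W_{gq}=O(X^m/N)$ and $\int_0^\infty e^{-c|\lambda|t}dt=O(1/|\lambda|)$.

For the remaining entries define

$$
J(t_1)=\int_{t_1}^TW_{qg}(t)\exp\Big(-\int_{t_1}^t\omega\Big)dt .
$$

From (3) and $|a(t)-a(t_1)|\le Ca_0(t-t_1)$ we get

$$
W_{qg}(t)=\frac{G(x_{t_1})}{2\kappa\lambda N}\,\omega(t)+O\!\left(\frac{(\varepsilon+t-t_1)X^m}{N}\right).
$$

The first term gives a total derivative in $J$. Hence

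$$
J(t_1)=\frac1{2\kappa\lambda N}\left[G(x_{t_1})+O(\varepsilon X^m)+O\big(X^me^{-c|\lambda|(T-t_1)}\big)\right].
$$

The Dyson series gives

$$
\tilde E_{qg}=J(0)+O(\lambda^p/N^2),\qquad
\tilde E_{qq'}=\int_0^T\left[W_{qq'}(t)+J(t)W_{gq'}(t)\right]dt+O(\lambda^p/N^3).
$$

Now insert (3). The exponential error in $J$ is $O(\varepsilon X^m)$ at $t_1=0$, and also after integration over $t_1$. ∎

Put $l=\ln(1/u)$. In formulas in $u$, the quantities (6) are evaluated at $\lambda=l$.

**Lemma 2.** Let $\rho$ lie in a compact subset of $(0,\infty)$, and let $r,n\ge0$ be integers. Let $\Psi(\lambda)$ be a polynomial in $a_0\lambda^2$ of degree at most $n$, with bounded coefficients. Suppose that

$$
\hat V(N)=N^{-\rho}\lambda^{-r}\left[\Psi(\lambda)+O(\varepsilon X^n)\right]
$$

is holomorphic on $\Omega_R$. Then $\hat V$ is the transform of a function $V$ that is real-analytic for $u>0$. For $l$ above a constant,

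$$
V(u)=\frac{u^{\rho-1}}{\Gamma(\rho)\,l^r}\left[\Psi(l)+O(\varepsilon X^n)\right].
$$

Likewise, $\hat V=O(N^{-\rho}\lambda^p)$ implies $V=O(u^{\rho-1}l^p)$.

*Proof.* Define

$$
V(u)=\frac1{2\pi i}\int_{\partial\Omega_R}e^{Nu}\hat V(N)\,dN .
\tag{7}
$$

The integrand decays exponentially, also for $u$ slightly off the positive axis, so $V$ is analytic. Fubini's theorem and Cauchy's formula show that its transform is $\hat V$.

For $u<1/R$, move the contour to $\partial\Omega_{1/u}$ and put $N=w/u$. Then $w$ runs over $\partial\Omega_1$, where $|w|\ge\sin\theta$. For large $l$, the segment from $l$ to $\lambda=l+\ln w$ has real part at least $l/2$. The mean value inequality gives

$$
N^\rho\hat V-l^{-r}\Psi(l)=O\!\left(l^{-r}\varepsilon X^n(1+|\ln w|)^{2n+1}\right),
$$

with $\varepsilon$ and $X$ taken at $l$. Integrate against $e^ww^{-\rho}$ and use Hankel's formula $\frac1{2\pi i}\int e^ww^{-\rho}dw=1/\Gamma(\rho)$. The last assertion follows from the same substitution. ∎

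## 5. Taming +-Functions in Drell-Yan at Any Order

**Theorem 1.** Assume (H), with any $k,m\ge0$. Every $K_{ij}$ is an ordinary function, real-analytic for $u>0$ and integrable at $u=0$.

(a) There is a constant $l_0$ such that, for $l\ge l_0$,

$$
K_{ij}(u)=n_{ij}\,\frac{e^{2b}\,u^{2\gamma-1+\nu}}{\Gamma(2\gamma+\nu)\,l^{\,r}}\left[S_k(y)\,\Psi_{ij}+O(\varepsilon X^{k+d})\right],
\tag{8}
$$

with the following entries.

| channel | $\nu$ | $r$ | $d$ | $n_{ij}$ | $\Psi_{ij}$ |
|---|---|---|---|---|---|
| $q\bar q$ | 0 | 0 | 0 | $e_q^2$ | $1$ |
| $qg,\ gq$ | 1 | 1 | $m$ | $e_q^2/2\kappa$ | $G(x)$ |
| $gg$ | 2 | 2 | $2m$ | $\sum_qe_q^2/4\kappa^2$ | $G(x)^2$ |
| $qq'$, $q'\ne\bar q$ | 2 | 1 | $2m$ | $(e_q^2+e_{q'}^2)C_F/2\kappa$ | $\int_0^TF(x_t)\,dt$ |

(b) For each $u_0>0$, all $K_{ij}$ are strictly positive on $[u_0,U]$ once $a_0$ is small enough.

*Proof.* (a) Let $H(\lambda)=\sum_{n\le k}a^nh_n(\lambda)$, so that $H=S_k(y)+O(\varepsilon X^k)$. Insert (4) and Lemma 1 into (2), and sort the terms by the pair $(i',j')$.

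The displayed terms come from annihilating pairs. In the channels $q\bar q$ and $qg$ this is the pair $(q,\bar q)$. In $gg$ all $2n_f$ such pairs contribute. In $qq'$ the two pairs $(q,\bar q)$ and $(\bar q',q')$ contribute.

A term in which an initial gluon enters the hard process as a gluon carries the extra factor $\tilde E_{gg}=O(|N|^{-\delta})$. Counting powers of $N$ then shows that all other terms are smaller by a positive power of $N$, with three exceptions in the channel $qq'$:

$$
\Delta_{qq'}\tilde E_{qq}\tilde E_{q'q'},\qquad \Delta_{qg}\tilde E_{qq}\tilde E_{gq'},\qquad \Delta_{gq'}\tilde E_{gq}\tilde E_{q'q'} .
$$

Each of these is $O(X^{k+m}/\lambda^2N^2)$, which is within the stated error. In all channels, therefore,

$$
\hat K_{ij}=n_{ij}\,e^{2b}N^{-2\gamma-\nu}\lambda^{-r}\left[S_k(y)\Psi_{ij}+O(\varepsilon X^{k+d})\right].
$$

Lemma 2 gives (8), together with analyticity and integrability.

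(b) Let $E^0=\exp(TP^{(0)})$. The evolution matrices over all subintervals of $[0,T]$ are bounded on $\Omega_R$, by the Dyson series above. Duhamel's formula then gives $E-E^0=O(a_0\lambda^p)$. Also $\Delta-\Delta^{(0)}=O(a_0\lambda^p)$. By (7), on $[u_0,U]$,

$$
K_{ij}=\sum_qe_q^2\,E^0_{qi}*E^0_{\bar qj}+O(a_0),
$$

where $*$ is convolution in $u$.

Each $E^0_{qi}$ is a non-negative measure, because the LO splitting functions are non-negative apart from their diagonal virtual terms [18]. By Lemmas 1 and 2 with $m=0$, it is a real-analytic function that does not vanish identically. It is therefore positive almost everywhere. The convolutions are then continuous and strictly positive at every $u>0$, so they have a positive minimum on $[u_0,U]$. ∎

We can now compare with Ref. [1]. With $F_{\rm YFS}(\gamma)=e^{-C_E\gamma}/\Gamma(1+\gamma)$, the prefactor in the annihilation channel is

$$
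\frac{e^{2b}u^{2\gamma-1}}{\Gamma(2\gamma)}=2\gamma\,F_{\rm YFS}(2\gamma)\,u^{2\gamma-1}\,e^{3\gamma/2+O(a_0)} .
$$

This has the form of the radiator used there. In Ref. [1] the radiator multiplies the hard correction, whereas (2) convolves the two. In the exact kernel the double logarithms survive, as the positive factor $S_k(y)$. Also, the gluon channels carry the quark exponent and inverse powers of $l$, in place of a gluon exponent. The product of a Sudakov series with $G/(N\ln N)$ has a precedent in the coefficient functions of Refs. [8,10].

For LO evolution we have $G=F=1$ and $d=0$. Since $S_k(y)\ge cX^k$, Theorem 1 then shows that all kernels are strictly positive, at any order $k$. For $m\ge1$ the polynomial $G$ changes sign. The following modification repairs this.

**Theorem 2.** Assume (H), with $k\ge0$ and $m\ge1$. Put

$$
\varphi(z)=\ln^{2m+2}(1-z)-6\,(2m+2)!\,\big(1-2^{-2m-3}\big)(1-z),
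$$

$$
P^\Lambda_{qg}=P_{qg}+\tfrac12\Lambda\,\big(\kappa a(t)\big)^{m+1}\varphi,\qquad
P^\Lambda_{gq}=P_{gq}+C_F\Lambda\,\big(\kappa a(t)\big)^{m+1}\varphi,
\tag{9}
$$

and leave the other splitting functions unchanged. The momentum and flavour sum rules are preserved. There is a constant $\Lambda>0$ such that, for small $a_0$, the resulting kernels satisfy

$$
K^\Lambda_{ij}(u)>0,\qquad |K^\Lambda_{ij}(u)-K_{ij}(u)|\le Ca_0^{m+1}\qquad(0<u\le U)
$$

in every channel. In the $\overline{\rm MS}$ scheme one may take $\Lambda=1/10$ for $m=1$ and $\Lambda=1/100$ for $m=2$.

*Proof.* We have $\int_0^1z\varphi\,dz=0$, and the addition is the same for quarks and antiquarks. Both sum rules follow. (Restoring sum rules with power-suppressed terms is a device also used in Ref. [7].)

The transform of $\varphi$ is $[\lambda^{2m+2}+O(\lambda^{2m+1})]/N$. So $P^\Lambda$ satisfies (H) at order $m+1$, with

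$$
G_\Lambda=G+\Lambda x^{m+1},\qquad \bar G_\Lambda=\bar G+\Lambda x^{m+1},\qquad F_\Lambda=G_\Lambda\bar G_\Lambda+f .
$$

For $x\ge0$, each of $|G-1|$, $|\bar G-1|$ and $|f|$ is at most $C(x+x^m)$. For large $\Lambda$ this is at most $\frac18(1+\Lambda x^{m+1})$. Then $G_\Lambda$ and $F_\Lambda$ are positive on $[0,\infty)$.

For the values (5) with $m\le2$ we have $\bar G\ge1$ and $f\ge0$, so only $G_\Lambda$ needs checking. For $m=1$, the polynomial $1-x/2+x^2/10$ has no real zero. For $m=2$, replacing the two convex terms by their tangents at $x=3$ gives

$$
1-\frac x2+\frac{x^2}{24}+\frac{x^3}{100}\ \ge\ 0.085+0.02\,x .
$$

The polynomials $G_\Lambda$ and $F_\Lambda$ have the full degrees $m+1$ and $2m+2$, and $a(t)\ge ca_0$. Each bracket in (8) is therefore at least $(c-C\varepsilon)X^{k+d}$, with $d$ taken at order $m+1$. This is positive for $l$ above a constant and $a_0$ small. Theorem 1(b) covers the remaining $u$.

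Finally, Duhamel's formula reads

$$
E^\Lambda-E=\int_0^TE^\Lambda(T,t)\,(P^\Lambda-P)(t)\,E(t,0)\,dt .
$$

The two evolution factors together are $O(|N|^{-\gamma})$, since the diagonal terms are unchanged. Hence $\hat K^\Lambda-\hat K=O(a_0^{m+1}N^{-2\gamma-1}\lambda^p)$. By Lemma 2 and (7), $K^\Lambda-K=O\big(a_0^{m+1}u^{2\gamma}(1+|l|)^p\big)$ on $(0,U]$, which gives the bound. ∎

The addition (9) has the order of the first omitted splitting function. At fixed $\ln(Q^2/\mu_0^2)$ it changes the cross section only at order $\alpha_s^{m+2}$. So for $m\ge k-1$ the kernel $K^\Lambda$ is exact through N$^k$LO, free of +-functions and positive. The choice $k=m=2$ supplies the NNLO extension left open in Ref. [1].

## 6. A Matter of Sign and Precision

Suppose now that no modification is allowed. Define

$$
\mathcal N_{ij}=\int_0^U\max(-K_{ij},0)\,du .
$$

For any non-negative measure $M$,

$$
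\sup_{|\mathcal L|\le1}\left|\int\mathcal L\,(dM-K_{ij}\,du)\right|\ \ge\ \mathcal N_{ij},
$$

as one sees by taking $\mathcal L$ to be the indicator of $\{K_{ij}<0\}$. Equality holds for $dM=\max(K_{ij},0)\,du$. Thus $\mathcal N_{ij}$ is the least error that a non-negative kernel can achieve uniformly over bounded luminosities.

**Theorem 3.** Assume (H) with the $\overline{\rm MS}$ values (5), $k\ge0$ and $m\ge1$. The polynomial $G$ has a first positive zero $x_*$. It equals $2$ for $m=1$ and $6-2\sqrt3$ for $m=2,3$, and it lies in $(2.5,2.6)$ for all $m\ge2$. Put

$$
l_*=\sqrt{\frac{\pi x_*}{(C_A-C_F)\,\alpha_s(\mu_0^2)}} .
$$

For small $a_0$ we have $\mathcal N_{q\bar q}=0$ and

$$
c\,a_0\,e^{-(1+2\gamma)l_*}\ \le\ \mathcal N_{qg}\ \le\ C\,a_0\,e^{-(1+2\gamma)l_*}.
\tag{10}
$$

Moreover $\mathcal N_{gg}=o(\mathcal N_{qg})$ and $\mathcal N_{qq'}\le e^{-c/\sqrt{a_0}}$. If $F>0$ on $[0,x_*)$, then also $\mathcal N_{qq'}=o(\mathcal N_{qg})$. This condition holds for $m=1,2$, so at NLO and NNLO (10) gives the total negative weight.

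*Proof.* For $m=1$ we have $G=1-x/2$. For $m\ge2$, use $|\mathfrak b_n|=2\zeta(n)\,n!/(2\pi)^n$ for even $n$. On $[0,2.6]$ it shows that $G$ differs from $1-x/2+x^2/24$ by less than $0.003$, and that the derivatives differ by less than $0.005$. This quadratic exceeds $0.01$ at $x=2.5$ and is below $-0.018$ at $x=2.6$. The claims about $x_*$ follow, and in all cases $G'\le-\frac14$ on $[0,2.6]$.

In the channel $q\bar q$ the bracket in (8) is at least $(c-C\varepsilon)X^k$. With Theorem 1(b), this gives $\mathcal N_{q\bar q}=0$.

In the channel $qg$, note that $x=x_*l^2/l_*^2$. For $l\le2l_*$, the quantity $X$ is bounded and $\varepsilon\le C/l$. For $l\le l_*$, the bracket in (8) is thus at least

$$
c\,(1-l/l_*)-C/l .
$$

This is positive for $l_1\le l\le l_*-v_1$, where $l_1$ and $v_1$ are large constants. Theorem 1(b) covers $l<l_1$.

Now write $l=l_*+v$ with $v\ge-v_1$. Then

$$
X\le C(1+|v|)^2,\qquad \varepsilon\le C/l_*,\qquad |G(x)|\le C(1+|v|)^{2m}/l_* .
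$$

Since $|du|=u\,dv$, formula (8) gives

$$
|K_{qg}\,du|\le C\,l_*^{-2}\,e^{-(1+2\gamma)(l_*+v)}(1+|v|)^{2k+2m}\,dv .
$$

Integration gives the upper bound in (10), because $l_*^{-2}=\kappa a_0/x_*$.

For the lower bound, take $v_2\le v\le v_2+1$. The bracket there is at most $(C-cv)/l_*$, which is below $-1/l_*$ if the constant $v_2$ is large. This interval alone contributes $c\,l_*^{-2}e^{-(1+2\gamma)l_*}$.

For the other channels, fix $\eta\in(0,1)$. On $l\le(1-\eta)l_*$ the function $\Psi_{gg}$ is bounded below by a positive constant. So is $\Psi_{qq'}$ if $F>0$ on $[0,x_*)$, because $x_t\le x$. By Theorem 1 these kernels are then positive on that range. Their negative parts are at most

$$
C\int_{(1-\eta)l_*}^\infty l^p\,e^{-(2+2\gamma)l}\,dl .
$$

This is $o(\mathcal N_{qg})$ when $\eta$ is small. Without the condition on $F$, we still have $F(0)=1$. The same argument then works with $\eta$ close to 1 and gives $e^{-c/\sqrt{a_0}}$.

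Finally, (5) gives $F=1-x^2/4$ for $m=1$ and $F=1+x^4/576$ for $m=2$. ∎

So there is a ceiling on the accuracy of a non-negative kernel in the unmodified scheme, but it lies beyond every power of $\alpha_s$. It comes from the soft quark in $P_{qg}$. Higher orders barely move its exponent, since $x_*$ stays in $(2.5,2.6)$.

It remains to connect this with Section 3 by letting the evolution time shrink.

**Theorem 4.** Assume (H), with $k\ge1$. Let $a\to0$ with

$$
\xi=\frac{2\gamma}{\sqrt{4C_Fa}}=\sqrt{\frac{2C_F\alpha_s}{\pi}}\,\ln\frac{Q^2}{\mu_0^2}\,\big(1+O(\sqrt a)\big)
$$

fixed and positive. Put

$$
\xi_k=\max_{v>0}\frac{2v\,S_{k-1}(v^2)}{S_k(v^2)},
$$

so that $\xi_1=1$ and $\xi_2\approx1.70$. If $\xi>\xi_k$, then $K_{q\bar q}>0$ on $(0,U]$ for small $a$. If $\xi<\xi_k$, then

$$
\mathcal N_{q\bar q}\ \longrightarrow\ e_q^2\int_0^\infty e^{-\xi v}\max\left\{2vS_{k-1}(v^2)-\xi S_k(v^2),\,0\right\}dv\ >\ 0 .
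$$

*Proof.* Now $T$ is of order $\sqrt a$, and $b=O(\sqrt a)$. The Dyson terms with at least one insertion sum to $O(T\lambda^p/N)$. Hence

$$
\hat K_{q\bar q}=e_q^2\,e^{2b}N^{-2\gamma}\left[H(\lambda)+O(\sqrt a\,\lambda^p/N)\right].
$$

As in Ref. [4], we invert the first term by writing $\lambda$ as $-\partial_\rho$ acting on $N^{-\rho}$. With Lemma 2 for the remainder,

$$
K_{q\bar q}=e_q^2\,e^{2b}u^{2\gamma-1}\left[\sum_{n=0}^{2k}\frac{H^{(n)}(l)}{n!}\,(-\partial_\rho)^n\frac1{\Gamma(\rho)}\bigg|_{\rho=2\gamma}+O(\sqrt a\,u\,l^p)\right].
$$

Put $v=l\sqrt{4C_Fa}$ and $Y=(1+v)^{2k}$. The degrees and leading terms of the $h_n$ give

$$
H=S_k(v^2)+O(\sqrt a\,Y),\qquad H'=\sqrt{4C_Fa}\left[2vS_{k-1}(v^2)+O(\sqrt a\,Y)\right],
$$

and $H^{(n)}=O(aY)$ for $n\ge2$. Since $1/\Gamma(\rho)=\rho+O(\rho^2)$,

$$
K_{q\bar q}=e_q^2\,e^{2b}\sqrt{4C_Fa}\;u^{2\gamma-1}\left[\xi S_k(v^2)-2vS_{k-1}(v^2)+O(\sqrt a\,Y)+O(u\,l^p)\right].
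\tag{11}
$$

If $\xi>\xi_k$, the first two terms in the bracket together exceed $cY$. The kernel is then positive for $u\le u_0$, with $u_0$ a small constant.

For either sign of $\xi-\xi_k$, expanding $E$ to first order in $T$ and using (7) gives, on $[u_0,U]$,

$$
K_{q\bar q}=2e_q^2\,T\,C_F\,\frac{1+z^2}{1-z}+O(a)>0 .
$$

This completes the case $\xi>\xi_k$.

For $\xi<\xi_k$, integrate the negative part of (11), using $\sqrt{4C_Fa}\,u^{2\gamma-1}|du|=e^{-\xi v}dv$. Both error terms contribute $O(\sqrt a)$, and the stated limit follows. ∎

For orientation, take the exponent of Ref. [1] with $n_f=5$, and take $m=2$ and $\alpha_s(\mu_0^2)=0.32$. The exponential in (10) is then about $10^{-4}$. At $\alpha_s(Q^2)=0.118$, the threshold in Theorem 4 corresponds to $\mu_0\approx Q/5$ at NLO and $\mu_0\approx Q/15$ at NNLO. These figures are indicative only, since we have not evaluated the constants in the theorems or the range of couplings they cover.

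Our results concern the invariant-mass distribution. They bound the technical error of replacing the standard prediction by a non-negative kernel. They do not bound the missing higher orders, and they do not construct a fully exclusive generator. Within this scope, (7) with the splitting functions (9) gives a positive baseline of the kind sought in Ref. [1], at any order and in every channel.
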